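\documentclass[reqno]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{a4wide}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\field}{\mathbf{k}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\Spr}{\mathrm{Spr}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\Gaps}{\mathrm{Gaps}}
\newcommand{\Adm}{\mathcal{A}dm}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
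\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fz}{\mathfrak{z}}

\begin{document}

\title[A short proof of purity for generic planar curve singularities]{A short proof of purity for Hilbert schemes of generic planar curve singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of a theorem of Deng--Su: the punctual Hilbert schemes of a generic irreducible planar curve singularity, which form a generalized affine Springer fiber, are paved by affine spaces. We obtain the same cells, indices and dimensions. The proof parametrizes an affine Schubert cell by a product of unipotent factors, chosen so that the defining equations are triangular from the outset. The paving of the compactified Jacobian due to Gorsky--Mazin--Oblomkov is not assumed; it comes out of the same argument.
\end{abstract}

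\maketitle

\tableofcontents

\section{Introduction}

The study of affine Springer fibers began with Kazhdan--Lusztig \cite{KL88}. According to the \textbf{purity conjecture} of Goresky--Kottwitz--MacPherson \cite{GKM04}, their homology should be pure. For equivalued elements this is proved in \cite{GKM06}, which also attaches \emph{generalized affine Springer fibers} to representations other than the adjoint one. Garner--Kivinen \cite{GK23} showed that the punctual Hilbert schemes of a planar curve singularity form such a fiber $\Spr_{\fv}$.

For an irreducible singularity, a natural approach to purity is to sort modules by their sets of valuations and to show that each stratum is an affine space. For compactified Jacobians, this was done by Lusztig--Smelt \cite{LS91} for $y^n=x^m$, by Piontkowski \cite{Pio07} for one Puiseux pair and some families with two, and by Gorsky--Mazin--Oblomkov \cite{GMO25} for all generic singularities. Deng--Su \cite{DS25} extended the last result to Hilbert schemes. More recently, Oblomkov \cite{Obl26} computed motivic classes of spaces of submodules of the normalization for every plane branch; that work does not treat the Hilbert schemes.

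\subsection*{Main result}

The purpose of this article is to give a new proof of the following theorem. The notation is explained in Section~\ref{sec:preliminaries}.

\begin{theorem}[{Deng--Su \cite[Thm.~1.2]{DS25}}]\label{thm:main}
Suppose that $(C,0)$ is \textbf{generic}, that is, parametrized by
\begin{equation}\label{eqn:generic}
x=t^{dn},\quad y=t^{dm}+\lambda t^{dm+1}+(\text{higher powers of }t),\qquad \gcd(n,m)=1,\quad \lambda\neq 0.
\end{equation}
Then $\Hilb^{[\bullet]}(C,0)\cong\Spr_{\fv}$ has an affine paving, given for each $\tau\geq 0$ by
\[
\Hilb^{[\tau]}(C,0)=\bigsqcup_{\substack{\Delta\in\Adm(dn,dm)\\ \tau-e(\Delta)\in\Delta}}H_{\Delta}^{[\tau]},\qquad
H_{\Delta}^{[\tau]}\cong\bA^{\dim\Delta-|\Gaps(\tau-e(\Delta))|}.
\]
Consequently, its homology and cohomology are pure.
\end{theorem}

The stratum $H_{\Delta}^{[\tau]}$ is cut out of a Schubert cell of lattices $M$ by two conditions, $yM\subset M$ and $t^{\tau-e(\Delta)}\in M$. In \cite{GMO25,DS25}, these are written out in the coefficients of generators of $M$. The leading linear parts of the resulting equations can be dependent. To get around this, one expands the equations one order further, simplifies the quadratic terms using earlier equations, changes variables, and orders the new variables with the help of combinatorial lemmas on admissible sets. For the Hilbert scheme, another elimination is needed, because the two conditions may compete for the same variable.

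We avoid these steps by choosing other coordinates. Write $M=g^{-1}M_0$, where $M_0$ is the monomial lattice in the cell and
\[
g=(1+\xi_0)(1+\xi_1)\cdots(1+\xi_c)(1+\xi_\infty).
\]
For $1\leq k\leq c$, the operator $\xi_k$ is the sum of a term of degree $k$ and a term of degree $k-1$ commuting with $t^{dm}$. Conjugation by $1+\xi_k$ therefore first changes $y$ in degree $dm+k$, and changes it linearly there. The last factor is multiplication by a unit, and does not change $y$ at all. As a result, the condition $yM\subset M$ determines $\xi_1,\dots,\xi_c$ in turn, the second condition determines $\xi_\infty$, and $\xi_0$ is free. No nonlinear term has to be computed. The only combinatorial input, besides the definition of admissibility, is that $\Delta$ contains all integers beyond its largest generator.

Several ingredients come from earlier work. The strata and their description by duality are those of \cite{DS25}. Admissibility and the proof that it is necessary are due to \cite{GMO25}, as is the insight that a dependent equation should be solved for a variable of the preceding degree. Conjugating one degree at a time is the method of \cite{GKM06}, where the leading term of $y$ suffices. Passing to the centralizer of a leading term is a familiar device for affine Springer fibers; compare \cite{Tsa15}. Dividing a module by one of its elements is standard in the theory of zeta functions of singular curves; see \cite{Sto98}. Our contribution is the system of coordinates above. None of the results of these papers is used in the proof.

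\section{Preliminaries}\label{sec:preliminaries}

The material in this section is standard; we include it to keep the proof self-contained.

\subsection{Planar curve singularities}

We work over $\field=\mathbb{C}$, and $\bN$ contains $0$. As in \cite{DS25}, moduli spaces are regarded as varieties, with their reduced structure. Fix $(C,0)$ as in \eqref{eqn:generic}, and put
\[
\cO=\field[[x]]\subset R=\field[[x,y]]\subset\tilde{R}=\field[[t]],\qquad F=\field((x))\subset E=\field((t)),\qquad \delta=\dim\tilde{R}/R.
\]
No substitution $t\mapsto\zeta t$ with $\zeta\neq1$ fixes $y$, so $y$ generates $E$ over $F$. As $y$ is integral over $\cO$,
\begin{equation}\label{eqn:basis}
E=\bigoplus_{j=0}^{dn-1}Fy^j,\qquad R=\bigoplus_{j=0}^{dn-1}\cO y^j.
\end{equation}
A \textbf{lattice} is an $\cO$-submodule $M\subset E$ with $t^N\tilde{R}\subset M\subset t^{-N}\tilde{R}$ for some $N$. We write $\ord_t(M)$ for the set of $t$-orders of its nonzero elements. The codimension of $M$ in $t^{-N}\tilde{R}$ is the number of integers $\geq -N$ outside $\ord_t(M)$. In particular, \emph{two nested lattices with the same set of orders are equal}.

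\subsection{Sets of valuations and Schubert cells}

\begin{definition}[\cite{GMO25,DS25}]
An \textbf{invariant set} is a cofinite subset $\Delta\subset\bN$ that contains $0$ and is stable under adding $dn$ and $dm$. Its set of \textbf{generators} $A(\Delta):=\Delta\setminus(\Delta+dn)$ consists of the least element of $\Delta$ in each residue class modulo $dn$. For $b\in\Delta$, put $\Gaps(b):=(b+\bN)\setminus\Delta$, and let
\[
e(\Delta):=\delta-|\bN\setminus\Delta|,\qquad
\dim\Delta:=\sum_{a\in A(\Delta)}\bigl(|\Gaps(a)|-|\Gaps(a+dm)|\bigr).
\]
We call $\Delta$ \textbf{admissible} if every residue class modulo $d$ contains some $a\in A(\Delta)$ with $a+dm+1\in\Delta$. The admissible invariant sets form the set $\Adm(dn,dm)$.
\end{definition}

\noindent\textbf{Note.} In \cite{DS25}, members of $\Adm(dn,dm)$ are also required to be stable under adding elements of $\ord_t(R)$. This gives the same set: by Theorem~\ref{thm:cells} below, each admissible invariant set is the set of orders of an $R$-module.

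\medskip
For an invariant set $\Delta$, define
\[
X_\Delta:=\{\text{lattices }M:\ \ord_t(M)=\Delta\},\qquad J_\Delta:=\{M\in X_\Delta:\ yM\subset M\}.
\]
The $J_\Delta$ are the strata of the compactified Jacobian. Fix $c\geq1$ with $c+\bN\subset\Delta$. Any $M\in X_\Delta$ has the same orders as $M+t^c\tilde{R}$, and so contains $t^c\tilde{R}$. Thus $X_\Delta$ is the variety of $x$-stable subspaces in a Schubert cell of a Grassmannian of $\tilde{R}/t^c\tilde{R}$. By row reduction, for each $b\in\Delta$ there is exactly one element
\begin{equation}\label{eqn:echelon}
f_b(M)\in M\cap\Bigl(t^b+\sum_{j\in\Gaps(b)}\field t^j\Bigr),
\end{equation}
and its coefficients are regular functions of $M\in X_\Delta$.

\subsection{Hilbert schemes of points and the (local) Abel--Jacobi map}

Let $\Hilb^{[\tau]}(C,0)$ be the projective variety of ideals $I\subset R$ of colength $\tau$, and let $\Hilb^{[\bullet]}(C,0)$ be the disjoint union over $\tau\geq0$. Put $I^{-1}:=\{z\in E: zI\subset R\}$. The strata in Theorem~\ref{thm:main} are
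\[
H_\Delta^{[\tau]}:=\{I\in\Hilb^{[\tau]}(C,0):\ \ord_t(t^{\tau-e(\Delta)}I^{-1})=\Delta\}.
\]

\begin{lemma}\label{lem:strata}
As $\Delta$ runs over the invariant sets, the nonempty $H_\Delta^{[\tau]}$ are the successive differences of a finite filtration of $\Hilb^{[\tau]}(C,0)$ by closed subvarieties. With $\tau_0=\tau-e(\Delta)$, the map $I\mapsto t^{\tau_0}I^{-1}$ is an isomorphism
\[
H_\Delta^{[\tau]}\cong\{M\in J_\Delta:\ t^{\tau_0}\in M\}.
\]
\end{lemma}

\begin{proof}
Let $\rho:E\to\field$ extract the coefficient of $x^{-1}y^{dn-1}$ in \eqref{eqn:basis}. Then $\rho(R)=0$. If $z=\sum z_jy^j\notin R$, take the largest $j$ with $z_j\notin\cO$ and a monomial $x^{-i}$, $i\geq1$, occurring in $z_j$; then $\rho(x^{i-1}y^{dn-1-j}z)\neq0$. Hence $z\in R$ if and only if $\rho(zR)=0$. It follows that $\rho(zz')$ is a perfect pairing between the spaces $R/x^\tau R$ and $x^{-\tau}R/R$, which have equal dimensions, and that an ideal $I\supset x^\tau R$ has orthogonal complement $I^{-1}/R$. Taking orthogonal complements is an isomorphism of Grassmannians which matches $R$-submodules with $R$-submodules. Since $x^\tau$ kills every $R$-module of length $\tau$, we obtain an isomorphism
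\begin{equation}\label{eqn:duality}
\Hilb^{[\tau]}(C,0)\cong Z_\tau:=\{\text{lattices }L:\ yL\subset L,\ 1\in L,\ \dim L/R=\tau\},\qquad I\mapsto I^{-1}.
\end{equation}

A $y$-stable lattice containing $1$ is the same thing as a lattice $L=t^{-\tau_0}M$ with $t^{\tau_0}\in M\in J_\Delta$, for a unique invariant set $\Delta$ and a unique $\tau_0\geq0$. Comparing the codimensions of $R$ and $L$ in $t^{-\tau_0}\tilde{R}$ gives $\dim L/R=\tau_0+e(\Delta)$. This proves the second assertion, and shows that the $H_\Delta^{[\tau]}$ are the loci in $Z_\tau$ where $\ord_t(L)$ is constant. These are the intersections of $Z_\tau$ with the Schubert cells in a Grassmannian of $t^{-N}\tilde{R}/t^N\tilde{R}$, for $N\gg0$. Adding the Schubert cells one at a time, in order of increasing dimension, gives the filtration.
\end{proof}

\begin{remark}\label{rem:Springer}
Let $\gamma$ be the matrix of $y$ in the basis \eqref{eqn:basis}, and let $\fv=(\gamma^{\top},e_{dn})\in\mathfrak{gl}_{dn}(F)\oplus F^{dn}$, where $e_{dn}$ is the last standard basis vector. By definition, $\Spr_{\fv}$ consists of the $\cO$-lattices in $F^{dn}$ that are stable under $\gamma^{\top}$ and contain $e_{dn}$. The coefficient of $y^{dn-1}$ in $zz'$ is a nondegenerate $F$-bilinear form on $E$, and in the basis dual to \eqref{eqn:basis} the pair $(y,1)$ becomes $\fv$. So $\Spr_{\fv}=\bigsqcup_\tau Z_\tau$, and \eqref{eqn:duality} recovers the identification $\Hilb^{[\bullet]}(C,0)\cong\Spr_{\fv}$ of \cite[Thm.~3.3]{GK23}.
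\end{remark}

\section{Affine paving and purity}

Throughout this section, \textbf{fix} an invariant set $\Delta$ and an integer $c\geq1$ with $c+\bN\subset\Delta$.

\subsection{Product coordinates on a Schubert cell}

Let $\fg:=\End_F(E)$. It contains $E$, acting by multiplication. For $k\in\bZ$ and a function $\varphi:\bZ/dn\to\field$, write $t^k\varphi\in\fg$ for the operator
\[
t^a\mapsto\varphi(a)t^{a+k}\qquad(a\in\bZ).
\]
These operators form the space $\fg_k$ of elements of \textbf{degree} $k$. Every $\xi\in\fg$ is uniquely a Laurent series $\sum_k\xi^{(k)}$ with $\xi^{(k)}\in\fg_k$, and $\fg_j\fg_k\subset\fg_{j+k}$. Put $\fg_{\geq k}:=\prod_{j\geq k}\fg_j$ and $\fg_{>k}:=\fg_{\geq k+1}$. The group
\[
U:=1+\fg_{\geq1}
\]
preserves the orders of elements of $E$, so it acts on $X_\Delta$. Conjugation by $U$ preserves each $\fg_{\geq k}$ and is trivial on $\fg_{\geq k}/\fg_{>k}$.

Consider the monomial lattice in $X_\Delta$ and its algebra of endomorphisms:
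\[
M_0:=\bigoplus_{a\in A(\Delta)}\cO t^a,\qquad \fp:=\{\xi\in\fg:\ \xi M_0\subset M_0\},\qquad \fp_k:=\fp\cap\fg_k.
\]
An operator lies in $\fp$ if and only if all its homogeneous components do, and
\begin{equation}\label{eqn:p_k}
\fp_k=\{t^k\varphi:\ \varphi(a)=0\text{ for all }a\in A(\Delta)\text{ with }a+k\notin\Delta\}.
\end{equation}
In particular $t^{dm}\in\fp$, $\fg_{\geq c}\subset\fp$, and
\begin{equation}\label{eqn:dimension}
\dim\Delta=\sum_{k\geq1}\dim\fg_k/\fp_k-\sum_{k\geq1}\dim\fg_{dm+k}/\fp_{dm+k}.
\end{equation}

\begin{lemma}\label{lem:coordinates}
Suppose that $\fg_{\geq1}=(\fp\cap\fg_{\geq1})\oplus W_0\oplus\cdots\oplus W_r$, where each $W_i$ is spanned by homogeneous elements. Then the following map is an isomorphism of varieties:
\[
W_0\times\cdots\times W_r\to X_\Delta,\qquad(\xi_0,\dots,\xi_r)\mapsto g^{-1}M_0,\quad\text{where } g=(1+\xi_0)\cdots(1+\xi_r).
\]
\end{lemma}

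\begin{proof}
The map is a morphism, since $g^{-1}$ modulo $\fg_{\geq c}$ is polynomial in the $\xi_i$. Given $M\in X_\Delta$, define $u\in U$ by $u(t^a)=f_a(M)$ for $a\in A(\Delta)$. Nested lattices with the same orders are equal. Hence $uM_0=M$, and $g^{-1}M_0=M$ if and only if $gu\in\fp$. For $k\geq1$,
\[
(gu)^{(k)}=\xi_0^{(k)}+\cdots+\xi_r^{(k)}+\bigl(\text{a polynomial in $u^{(1)},\dots,u^{(k)}$ and the $\xi_i^{(j)}$ with $j<k$}\bigr).
\]
Since $\fg_k=\fp_k\oplus\bigoplus_i(W_i\cap\fg_k)$, the conditions $(gu)^{(k)}\in\fp_k$, solved in the order $k=1,2,\dots$, have a unique solution $(\xi_0,\dots,\xi_r)$. It is polynomial in the coefficients of the $f_a(M)$, so it defines the inverse morphism.
\end{proof}

\subsection{Admissibility via commutators}

The first two terms of $y$ give two derivations of $\fg$:
\[
D\xi:=[\xi,t^{dm}],\qquad D'\xi:=[\xi,\lambda t^{dm+1}].
\]
\textbf{Define}
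\[
\fz_k:=\fg_k\cap\ker D,\qquad \fq_k:=\fp_{dm+k}+D\fg_k\subset\fg_{dm+k}.
\]

\begin{lemma}\label{lem:commutators}
We have:
\begin{enumerate}
\item $\Delta$ is admissible $\iff$ $\fq_1=\fg_{dm+1}$ $\iff$ $t^{dm+1}\in\fq_1$.
\item $\fg_{dm+k}=\fq_k+D'\fz_{k-1}$ for all $k\geq1$.
\item If $\Delta$ is admissible, then $D'(\fz_k\cap\fp)\subset\fq_{k+1}$ for all $k\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Evaluating on $t^a$ shows that
\[
[t^k\varphi,t^j]=t^{k+j}\psi,\qquad\text{where }\psi(a)=\varphi(a+j)-\varphi(a).
\]
As $\gcd(n,m)=1$, the cycles of $a\mapsto a+dm$ on $\bZ/dn$ are the residue classes modulo $d$. So $t^k\varphi\in\fz_k$ if and only if $\varphi$ is constant on each class, and $t^{dm+k}\psi\in D\fg_k$ if and only if $\psi$ sums to zero on each class. Summing over the classes thus identifies $\fg_{dm+k}/D\fg_k$ with $\field^{\bZ/d}$. By \eqref{eqn:p_k}, it identifies $\fq_k/D\fg_k$ with the coordinate subspace $\field^{S_k}$, where
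\[
S_k:=\{a\bmod d:\ a\in A(\Delta),\ a+dm+k\in\Delta\}.
\]

\noindent(1). Admissibility means that $S_1=\bZ/d$. The operator $t^{dm+1}$ maps to $(n,\dots,n)$, which lies in no proper coordinate subspace.

\noindent(2). If $\varphi$ is constant on each class, then $D'(t^{k-1}\varphi)$ maps to the function $i\mapsto n\lambda(\varphi(i+1)-\varphi(i))$. Since $n\lambda\neq0$, the image of $D'\fz_{k-1}$ is the hyperplane of vectors with sum zero. This hyperplane and any nonzero coordinate subspace together span $\field^{\bZ/d}$. Finally, $S_k$ contains the class of $\max A(\Delta)$, since all larger integers lie in $\Delta$.

\noindent(3). By (1), $\lambda t^{dm+1}=p+D\eta$ for some $p\in\fp_{dm+1}$ and $\eta\in\fg_1$. If $\pi\in\fp_k$ and $D\pi=0$, then
\[
D'\pi=[\pi,p]+[\pi,D\eta]=[\pi,p]+D[\pi,\eta]\in\fq_{k+1}.\qedhere
\]
\end{proof}

\subsection{The affine paving}

The next theorem treats the cells of the compactified Jacobian \cite{GMO25} and those of the Hilbert schemes \cite{DS25} together.

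\begin{theorem}\label{thm:cells}
If $\Delta$ is not admissible, then $J_\Delta=\emptyset$. If $\Delta$ is admissible and $\tau_0\in\Delta$, then
\[
J_\Delta\cong\bA^{\dim\Delta},\qquad \{M\in J_\Delta:\ t^{\tau_0}\in M\}\cong\bA^{\dim\Delta-|\Gaps(\tau_0)|}.
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:coordinates}, each $M\in X_\Delta$ has the form $g^{-1}M_0$ with $g\in U$. It lies in $J_\Delta$ if and only if $gyg^{-1}\in\fp$. We will use the identity
\begin{equation}\label{eqn:conjugation}
gyg^{-1}=y+[g-1,y]g^{-1}.
\end{equation}
It gives $(gyg^{-1})^{(dm+1)}=\lambda t^{dm+1}+Dg^{(1)}$. So $J_\Delta\neq\emptyset$ implies $t^{dm+1}\in\fq_1$, and then $\Delta$ is admissible by Lemma~\ref{lem:commutators}(1). \textbf{From now on}, let $\Delta$ be admissible and $\tau_0\in\Delta$.

\medskip\noindent
\textbf{Step 1. The coordinates.}
For each $k\geq1$, choose subspaces $\fa_k\subset\fg_k$ and $\fb_{k-1}\subset\fz_{k-1}$ such that the maps
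\begin{equation}\label{eqn:choices}
D:\fa_k\to\fq_k/\fp_{dm+k},\qquad D':\fb_{k-1}\to\fg_{dm+k}/\fq_k
\end{equation}
are bijective. This is possible by the definition of $\fq_k$ and by Lemma~\ref{lem:commutators}(2). Both subspaces vanish for $k\geq c$, and $\fb_0=0$ by Lemma~\ref{lem:commutators}(1). Define subspaces of $\fg_{\geq1}$ by
\[
W_k:=\fa_k\oplus\fb_{k-1}\quad(1\leq k\leq c),\qquad W_\infty:=\sum_{j\in\Gaps(\tau_0)}\field t^{j-\tau_0}\subset E.
\]
By \eqref{eqn:choices}, the linear map
\[
\ell_k:W_k\to\fg_{dm+k},\qquad\alpha+\beta\mapsto D\alpha+D'\beta\qquad(\alpha\in\fa_k,\ \beta\in\fb_{k-1})
\]
induces an isomorphism $W_k\cong\fg_{dm+k}/\fp_{dm+k}$.

We claim that the sum $\fp+W_1+\cdots+W_c+W_\infty$ is direct. This can be checked in each degree $k\geq1$, so suppose that
\[
\pi=\alpha+\beta+\omega,\qquad \pi\in\fp_k,\quad\alpha\in\fa_k,\quad\beta\in\fb_k,\quad\omega\in W_\infty\cap\fg_k.
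\]
Note that $D\beta=D\omega=D'\omega=0$.
\begin{itemize}
\item Apply $D$. Since $t^{dm}\in\fp$, we get $D\alpha=D\pi\in\fp$. Hence $\alpha=0$ by \eqref{eqn:choices}, and $\pi\in\fz_k$.
\item Apply $D'$. By Lemma~\ref{lem:commutators}(3), $D'\beta=D'\pi\in\fq_{k+1}$. Hence $\beta=0$ by \eqref{eqn:choices}.
\item Evaluate at $t^{\tau_0}\in M_0$. We get $\omega t^{\tau_0}\in M_0$. Hence $\omega=0$ by the definition of $W_\infty$.
\end{itemize}
This proves the claim. Choose $W_0$, spanned by homogeneous elements, such that
\[
\fg_{\geq1}=(\fp\cap\fg_{\geq1})\oplus W_0\oplus W_1\oplus\cdots\oplus W_c\oplus W_\infty.
\]
By \eqref{eqn:dimension},
\begin{equation}\label{eqn:free_dimension}
\dim W_0+\dim W_\infty=\dim\Delta,\qquad \dim W_\infty=|\Gaps(\tau_0)|.
\end{equation}
Lemma~\ref{lem:coordinates} now gives global coordinates $\xi_i\in W_i$ on $X_\Delta$:
\[
M=g^{-1}M_0,\qquad g=(1+\xi_0)(1+\xi_1)\cdots(1+\xi_c)(1+\xi_\infty).
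\]

\medskip\noindent
\textbf{Step 2. The condition $yM\subset M$.}
We have $gyg^{-1}\in t^{dm}+\fg_{>dm}$, while $t^{dm}\in\fp$ and $\fg_{\geq c}\subset\fp$. So $M\in J_\Delta$ if and only if $(gyg^{-1})^{(dm+k)}\in\fp_{dm+k}$ for $1\leq k\leq c$.

For any such $k$, the component of $\xi_k$ of degree $k-1$ commutes with $t^{dm}$. Hence $[\xi_k,y]\equiv\ell_k(\xi_k)$ modulo $\fg_{>dm+k}$, and \eqref{eqn:conjugation} gives
\begin{equation}\label{eqn:one_factor}
(1+\xi_k)\,y\,(1+\xi_k)^{-1}\equiv y+\ell_k(\xi_k)\pmod{\fg_{>dm+k}}.
\end{equation}
Now fix $k$, and conjugate $y$ by the factors of $g$ from right to left, working modulo $\fg_{>dm+k}$. The factor $1+\xi_\infty\in E$ commutes with $y$. The factors $1+\xi_j$ with $k<j\leq c$ fix the class of $y$, by \eqref{eqn:one_factor} for the index $j$. The factor $1+\xi_k$ adds $\ell_k(\xi_k)$. The remaining product $h_k:=(1+\xi_0)\cdots(1+\xi_{k-1})\in U$ fixes the class of $\ell_k(\xi_k)\in\fg_{dm+k}$. Altogether,
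\[
gyg^{-1}\equiv h_kyh_k^{-1}+\ell_k(\xi_k)\pmod{\fg_{>dm+k}}.
\]
Therefore $J_\Delta$ is defined by the equations
\begin{equation}\label{eqn:triangular}
\ell_k(\xi_k)\equiv-(h_kyh_k^{-1})^{(dm+k)}\pmod{\fp_{dm+k}},\qquad 1\leq k\leq c.
\end{equation}
Since $\ell_k$ identifies $W_k$ with $\fg_{dm+k}/\fp_{dm+k}$, the $k$-th equation expresses $\xi_k$ as a polynomial function of $\xi_0,\dots,\xi_{k-1}$. Thus $\xi_1,\dots,\xi_c$ are polynomial functions of $\xi_0$, and $J_\Delta\cong W_0\times W_\infty$.

\medskip\noindent
\textbf{Step 3. The condition $t^{\tau_0}\in M$.}
The lattice $M':=(1+\xi_\infty)M\in X_\Delta$ has coordinates $(\xi_0,\dots,\xi_c,0)$, and $t^{\tau_0}\in M$ if and only if $(1+\xi_\infty)t^{\tau_0}\in M'$. By \eqref{eqn:echelon} and the definition of $W_\infty$, this holds for exactly one $\xi_\infty\in W_\infty$, namely
\[
\xi_\infty=t^{-\tau_0}f_{\tau_0}(M')-1.
\]
This is a polynomial function of $\xi_0,\dots,\xi_c$. Together with Step~2, it exhibits $\{M\in J_\Delta: t^{\tau_0}\in M\}$ as the graph of a morphism $W_0\to W_1\times\cdots\times W_c\times W_\infty$. The graph is isomorphic to $W_0$, and \eqref{eqn:free_dimension} gives both dimensions.
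\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:strata} and Theorem~\ref{thm:cells} give the paving, with the stated indices and dimensions, and Remark~\ref{rem:Springer} gives the identification with $\Spr_{\fv}$. The compactly supported cohomology of $\bA^i$ is $\mathbb{Q}(-i)$, placed in degree $2i$. By the long exact sequences of the filtration, the projective variety $\Hilb^{[\tau]}(C,0)$ has no odd cohomology, and its cohomology in degree $2i$ has weight $2i$. Purity of homology follows by duality.
\end{proof}

For comparison, we apply the construction to the cell computed in \cite[\S3.2]{DS25}.

\begin{example}
Take $x=t^6$ and $y=t^9+\lambda t^{10}$, so that $(n,m,d)=(2,3,3)$. Let
\[
\Delta=\bN\setminus\{1,2,4,5,7,8,11,13,14\},\qquad A(\Delta)=\{0,3,10,17,19,20\},\qquad\tau_0=12.
\]
Then $\dim X_\Delta=9+7+3=19$. The spaces $\fg_{9+k}/\fp_{9+k}$ have dimensions $1,2,0,1,1$ for $k=1,\dots,5$, and vanish for $k>5$. Also $S_2=\{1,2\}$, while $S_k=\bZ/3$ for all other $k\geq1$. Writing $\chi_a$ for the indicator function of $a\in\bZ/6$, we may take
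\[
W_1=\langle t\chi_0\rangle,\quad W_2=\langle t^2\chi_0,\ t(\chi_0+\chi_3)\rangle,\quad W_4=\langle t^4\chi_0\rangle,\quad W_5=\langle t^5\chi_0\rangle,\quad W_\infty=\langle t,t^2\rangle,
\]
and $W_k=0$ for the other $k\geq1$. Here $t(\chi_0+\chi_3)$ spans $\fb_1$: it has degree $1$, but it commutes with $t^9$, so it belongs to $W_2$. Since $e(\Delta)=21-9=12$, we obtain $H_\Delta^{[24]}\cong W_0\cong\bA^{19-5-2}=\bA^{12}$, in agreement with \cite{DS25}.
\end{example}

\end{document}
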